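\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\tr}{tr}

\keywords{Injective map-germs, corank, L\^e's conjecture, multiple points}
\subjclass[2020]{Primary 58K20; Secondary 32S05, 32H02, 14C05}

\begin{document}
\title{Corank and codimension of injective map-germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, whenever $p\geq n+5n^{2/3}$, there are injective holomorphic germs $(\C^n,0)\to(\C^p,0)$ whose coordinate functions have arbitrarily high order. Hence the inequality $\corank f\leq p-n$, which holds for injective reflection mappings and was put forward as an extension of L\^e's conjecture, fails in general, and no linear function of the codimension bounds the corank. The main tool is a method to replace the functions that separate the fibres of a finite mapping by functions of high order.
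\end{abstract}

\maketitle

\section{Introduction}

An injective holomorphic germ $(\C^n,0)\to(\C^n,0)$ is a biholomorphism. In positive codimension an injective germ may be singular, as the cusp $x\mapsto(x^2,x^3)$ shows, and it is a basic problem to decide how singular it can be. L\^e's conjecture states that no injective germ $(\C^2,0)\to(\C^3,0)$ has corank two (see \cite{Bobadilla} for this formulation). Luengo and Pichon proved it for cyclic covers \cite{LuengoPichon}, and Fern\'andez de Bobadilla proved it when the image contains a smooth curve \cite{Bobadilla}. Recently, Portilla Cuadrado showed that a counterexample would have order at most four, and announced that a proof of the remaining cases will appear separately \cite{Portilla}.

In higher codimension, the evidence has come from reflection mappings, that is, from restrictions to submanifolds of the orbit map of a complex reflection group. Pe\~nafort Sanchis proved that an injective germ of reflection mapping $f\colon(\C^n,0)\to(\C^p,0)$ satisfies
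\begin{equation}\label{eqExtendedLe}
\corank f\leq p-n,
\end{equation}
observed that products of cusps attain this bound, and asked whether some injective germ violates it \cite[Section 4]{Penafort}. This is the extended version of L\^e's conjecture recalled by Borges-Zampiva, Or\'efice-Okamoto, Pe\~nafort Sanchis and Tomazella in their study of the double points of reflection mappings \cite{BOPT}, which is our starting point. For germs with zero differential, (\ref{eqExtendedLe}) reads $p\geq 2n$. This threshold is natural, because for $p<2n$ the double point space of a singular germ has positive dimension, and injectivity requires all of it to lie in the diagonal. Bounds close to $2n$ are also typical in the study of injective morphisms from toric and projective varieties \cite{DufresneJeffries,Gorlach}.

In this paper we show that the codimension needed for injectivity is in fact a vanishing fraction of the dimension. Our main result, Theorem \ref{thmMain}, states that \emph{for every $N$ there is an injective germ $f\colon(\C^n,0)\to(\C^p,0)$ whose coordinate functions all have order at least $N$, provided that}
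\[p\geq n+5n^{2/3}.\]
In particular, in every codimension $k$ there are injective germs with
\[\corank f\geq\big\lfloor (k/5)^{3/2}\big\rfloor.\]
Thus (\ref{eqExtendedLe}) cannot be repaired by multiplying its right-hand side by a constant, nor by restricting it to germs of high order. We do not claim that the exponent $2/3$ is optimal, and our results say nothing about codimension one.

The construction starts with a linear embedding and removes its linear coordinate functions, one block at a time, without ever losing injectivity. It rests on the Exchange Theorem \ref{thmExchange}: if the fibres of a finite germ $F$ which have more than one point have length at most $d$, and $m$ functions separate them, then they are also separated by
\[m+d-2\]
functions of arbitrarily high order. The excess $d-2$ does not depend on $m$. On the other hand, a generic projection of codimension $c$ has fibres of length at most about $n/c$, as long as $c$ is large enough (Section \ref{secProjections}). With $c$ and $m$ of the order of $n^{2/3}$, there are about $n^{1/3}$ blocks, and each of them costs about $n^{1/3}$ target dimensions.

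Some of the ingredients have well-known antecedents. Projecting first and then separating the points of the fibres is the strategy of Eliashberg and Gromov for embedding Stein manifolds \cite{EliashbergGromov}. The way in which we add up functions designed for different strata is reminiscent of the lemma of Schmitt and Vogel on set-theoretic equations \cite{SchmittVogel}. Bounding the fibres of generic projections by counting parameters goes back to Mather \cite{Mather}, and was carried out on Hilbert schemes by Beheshti and Eisenbud \cite{BeheshtiEisenbud}. We prove the version that we need, which has to survive repeated projections.

\section{Notation and preliminaries}\label{secPreliminaries}

All functions and mappings are holomorphic. We use freely the basic facts on finite mappings and coherent sheaves, for which we refer to \cite{GrauertRemmert}.

\subsection*{Order and corank}
We write $\m$ for the maximal ideal of the ring $\cO_n$ of function germs on $(\C^n,0)$. A germ $f\colon(\C^n,0)\to(\C^p,0)$ has \emph{order at least $N$} if its coordinate functions belong to $\m^N$. Its \emph{codimension} is $p-n$ and its \emph{corank} is $\dim\ker\operatorname{d}\!f_0$, so that germs of order at least two have corank $n$. A germ is \emph{injective} if it has an injective representative.

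\begin{ex}[Products of cusps]\label{exCusps}
The germ $(\C^n,0)\to(\C^{2n},0)$ given by
\[x\mapsto(x_1^N,x_1^{N+1},\dots,x_n^N,x_n^{N+1})\]
is injective and has order $N$.
\end{ex}

\subsection*{Finite mappings and clusters}
Let $F\colon(\C^n,0)\to(\C^q,0)$ be a finite germ. We always take a representative $F\colon U\to V$ which is proper, has finite fibres and satisfies $F^{-1}(0)=\{0\}$. To \emph{shrink} it means to replace $V$ by a smaller neighbourhood of $0$, and $U$ by its preimage. These preimages form a basis of neighbourhoods of the origin. For $z\in U$ and for a subset $S$ of a fibre of $F$, let
\[\mu(z)=\dim_\C\cO_{U,z}/(F^*\m_{F(z)})\cO_{U,z},\qquad \mu(S)=\sum_{z\in S}\mu(z).\]
We call $\mu(S)$ the \emph{length} of $S$. The length of $F^{-1}(y)$ is the dimension of the fibre at $y$ of the coherent sheaf $F_*\cO_U$, so it is an upper semicontinuous function of $y$.

\begin{defn}
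A \emph{cluster} is a subset of a fibre of $F$ with at least two points. Functions $B_1,\dots,B_m$ \emph{separate the fibres} of $F$ if the germ $(F,B_1,\dots,B_m)$ is injective, that is, if after shrinking there is no cluster on which all of them are constant.
\end{defn}

\subsection*{Multiple point sets}
For $w\geq 2$, let $M^w(F)\subseteq U^w$ be the set of tuples $(z_1,\dots,z_w)$ such that $F(z_1)=\dots=F(z_w)$ and no point $z$ appears more than $\mu(z)$ times. A tuple \emph{lists} a set $S$ if its entries are the points of $S$ and each $z\in S$ appears exactly $\mu(z)$ times.

\begin{lem}\label{lemAnalytic}
The set $M^w(F)$ is a closed analytic subset of $U^w$.
\end{lem}
\begin{proof}
Suppose that $z$ appears $a$ times in a limit of tuples of $M^w(F)$. By semicontinuity, applied to the germ of $F$ at $z$, the part of a nearby fibre which lies near $z$ has length at most $\mu(z)$. Hence $a\leq\mu(z)$, and $M^w(F)$ is closed.

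By Nakayama's Lemma, $\mu(z)\geq a$ if and only if the quotient of $\cO_{U,z}/\m_z^a$ by the ideal generated by $F^*\m_{F(z)}$ has dimension at least $a$. This is a rank condition on the jets of $F$, so $\{\mu\geq a\}$ is analytic. Therefore, the tuples of $M^w(F)$ with a given pattern of equal entries form a difference of two analytic sets. The closure of such a difference is analytic, and $M^w(F)$ is the union of these finitely many closures.
\end{proof}

\section{Separating functions of high order}\label{secExchange}

In this section we fix a finite germ $F\colon(\C^n,0)\to(\C^q,0)$. Clusters and lengths always refer to $F$, even when other mappings are present.

Raising a function to a power increases its order, but the result may be constant on a cluster where the original function was not. This does not happen if we first subtract the mean value of the function on the cluster, and then choose the exponent well.

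\begin{lem}\label{lemRoots}
Let $\ell>w$ be a prime, and let $b_1,\dots,b_w\in\C$ be numbers, not all zero, whose sum is zero. If $e>1$ is a power of $\ell$, then $b_1^e,\dots,b_w^e$ are not all equal.
\end{lem}
\begin{proof}
Otherwise $b_1\neq0$ and $b_a=\zeta^{k_a}b_1$, where $\zeta$ is a primitive $e$th root of unity and $k_a\geq0$. Then the cyclotomic polynomial $\Phi_e(X)$ divides $X^{k_1}+\dots+X^{k_w}$ in $\Z[X]$. Since $\Phi_e(1)=\ell$, it follows that $\ell$ divides $w$, which is impossible.
\end{proof}

\subsection*{Centering a function on the longest clusters}
The mean value depends on the cluster, so it is not a function on $U$. We show that, for clusters of maximal length, the high powers of the centered function do come from functions on $U$.

Let $2\leq w\leq\mu(0)$, and let $G=(F,R)\colon U\to V\times\C^r$ be a mapping with $G(0)=0$, such that
\begin{equation}\label{eqShort}
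\text{every cluster on which $G$ is constant has length at most $w$.}
\end{equation}
Consider the reduced complex space
\[T=\{(z_1,\dots,z_w)\in M^w(F)\mid G(z_1)=\dots=G(z_w)\},\]
which contains the origin. Its points are of two kinds:
\begin{itemize}
\item the constant tuples $(z,\dots,z)$, with $\mu(z)\geq w$;
\item the tuples which list a cluster of length $w$ on which $G$ is constant.
\end{itemize}
Indeed, let $S'$ be the set of entries of a non-constant tuple in $T$, and let $S$ be the fibre of $G$ containing them. Then $w\leq\mu(S')\leq\mu(S)\leq w$, so that $S'=S$ and the tuple lists $S$. Since $\mu(S)=w$, any other tuple in $T$ with entries in this fibre lists $S$ as well.

\begin{lem}[Centering]\label{lemCentering}
In the above setting, let $B$ be a function on $U$ with $B(0)=0$. For every sufficiently large $e$, there is a germ $\varphi\in\cO_{q+r+1}$ such that $\beta=\varphi\circ(G,B)$ satisfies
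\[\beta(z_a)=\Big(B(z_a)-\frac{B(z_1)+\dots+B(z_w)}{w}\Big)^e,\qquad a=1,\dots,w,\]
for all $(z_1,\dots,z_w)\in T$ close to the origin.
\end{lem}
\begin{proof}
Since $T$ is invariant under permutations, it suffices to treat $a=1$. For $t=(z_1,\dots,z_w)\in T$, let
\[\pi(t)=(G(z_1),B(z_1)),\qquad b(t)=B(z_1)-\frac1w\sum_{a=1}^wB(z_a).\]
The space $T$ is closed in the fibre product of $w$ copies of $U$ over $V$. Hence $\pi\colon T\to V\times\C^{r+1}$ is finite, and $\pi^{-1}(0)=\{0\}$. Let $\mathcal A\subseteq\pi_*\cO_T$ be the image of the structure sheaf of $V\times\C^{r+1}$. We have to show that $b^e\in\mathcal A_0$ for all large $e$.

We claim that \emph{if $b(t)\neq0$, then the germ of $b$ at $\pi(t)$, as a section of $\pi_*\cO_T$, belongs to $\mathcal A$}. Such a tuple $t$ is not constant. Hence it lists a cluster $S$ of length $w$, and so does every point of $\pi^{-1}(\pi(t))$. Let $y_0$ be the value of $F$ on $S$. Take a neighbourhood $V'$ of $y_0$ whose preimage is a disjoint union of open neighbourhoods of the points of $F^{-1}(y_0)$, and let $U'$ be the union of those corresponding to the points of $S$. The restriction $F'\colon U'\to V'$ of $F$ is finite, and the fibre at $y_0$ of the sheaf $F'_*\cO_{U'}$ has dimension $w$. After shrinking $V'$, this sheaf is generated by $w$ sections $g_1,\dots,g_w$, and
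\[Bg_i=\sum_{j=1}^w\Lambda_{ij}\,g_j\]
for some matrix $\Lambda$ of holomorphic functions on $V'$.

Let $t'=(z'_1,\dots,z'_w)\in T$ be close to $\pi^{-1}(\pi(t))$, and let $y=F(z_1')$. All the entries of $t'$ lie in $F'^{-1}(y)$, so this fibre has length at least $w$. Its length is also at most $w$, because the $g_i$ span its coordinate algebra. Consequently, $t'$ lists $F'^{-1}(y)$ and the $g_i$ form a basis of this algebra. The trace of multiplication by $B$ on the algebra is then
\[\tr\Lambda(y)=\sum_{z\in F'^{-1}(y)}\mu(z)B(z)=\sum_{a=1}^wB(z'_a).\]
Thus $b(t')=B(z'_1)-\frac1w\tr\Lambda(F(z'_1))$, which is a holomorphic function of $\pi(t')$. Since $T$ is reduced, the claim follows.

Now let $\mathcal B=\mathcal A[b]\subseteq\pi_*\cO_T$. As $b$ is integral over $\mathcal A$, the sheaf $\mathcal B/\mathcal A$ is coherent. Let $\mathfrak a$ be its annihilator in the structure sheaf of $V\times\C^{r+1}$. By the claim, $b$ vanishes on the preimage of the support of $\mathcal B/\mathcal A$, which is the zero set of $\mathfrak a\,\cO_T$. By the Nullstellensatz, $b$ lies in the radical of $\mathfrak a_0\cO_{T,0}$. The ring $\cO_{T,0}$ is a finite extension of $\mathcal B_0$, so every prime ideal of $\mathcal B_0$ is the contraction of a prime ideal of $\cO_{T,0}$. Therefore $b$ lies in the radical of $\mathfrak a_0\mathcal B_0$, and $b^e\in\mathfrak a_0\mathcal B_0\subseteq\mathcal A_0$ for all large $e$.
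\end{proof}

\subsection*{The Exchange Theorem}
Lemma \ref{lemCentering} handles one separating function and one length at a time. A direct use of it would replace each separating function by $d-1$ new ones, one for each length from $2$ to $d$. The point of the next proof is that a single new function can deal with all the lengths at once, provided that it uses a different separating function for each of them.

\begin{thm}[Exchange]\label{thmExchange}
Let $F\colon(\C^n,0)\to(\C^q,0)$ be a finite germ with a representative whose clusters have length at most $d$, where $d\geq2$. Assume that $B_1,\dots,B_m\in\m$ separate the fibres of $F$. Then, for every $N\geq1$, there are functions
\[\rho_1,\dots,\rho_{m+d-2}\in\m^N\]
which separate the fibres of $F$.
\end{thm}
\begin{proof}
After shrinking, no fibre is longer than $\mu(0)$. If $\mu(0)=1$ there are no clusters. Otherwise we may replace $d$ by $\min(d,\mu(0))$ and complete the resulting list with zero functions. So we assume that $d\leq\mu(0)$, and also that $(F,B_1,\dots,B_m)$ is injective on $U$. For a cluster $S$, let
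\[\nu(S)=\max\{j\mid B_j\text{ is not constant on }S\}\in\{1,\dots,m\}.\]
We construct $\rho_1,\rho_2,\dots\in\m^N$ in such a way that, for each $i\geq0$ and after shrinking, every cluster $S$ on which $\rho_1,\dots,\rho_i$ are constant satisfies
\begin{equation}\label{eqInvariant}
\nu(S)\geq i+1+\mu(S)-d.
\end{equation}
This holds for $i=0$, because $\mu(S)\leq d$. For $i=m+d-2$ it gives $\nu(S)\geq m-1+\mu(S)>m$, so no such cluster exists, and the theorem follows.

Suppose that $\rho_1,\dots,\rho_i$ have been found. Call a cluster \emph{critical} if $\rho_1,\dots,\rho_i$ are constant on it and equality holds in (\ref{eqInvariant}). It suffices to find $\rho_{i+1}\in\m^N$ which, after shrinking, is not constant on any critical cluster. We fix a prime $\ell>d$ and proceed in two steps.

\emph{Step 1: one function for each length.} For $2\leq w\leq d$, let $j(w)=i+1+w-d$. This is the value of $\nu$ on the critical clusters of length $w$. If $j(w)\notin\{1,\dots,m\}$, there are no such clusters, and we put $\beta_w=0$. Otherwise, let
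\[G_w=(F,\rho_1,\dots,\rho_i,B_{j(w)+1},\dots,B_m).\]
A cluster $S$ on which $G_w$ is constant has $\nu(S)\leq j(w)$. By (\ref{eqInvariant}), its length is at most $w$, and it is critical if its length is $w$. Hence $G_w$ satisfies (\ref{eqShort}), and the non-constant tuples in the associated space $T_w$ are exactly those which list a critical cluster of length $w$.

Let $\beta_w$ be the function given by Lemma \ref{lemCentering} for $G=G_w$ and $B=B_{j(w)}$, taking as exponent a large power of $\ell$. After shrinking, it has the following properties:
\begin{enumerate}
\item[(a)] $\beta_w$ vanishes on the set $\{\mu\geq w\}$, and in particular at the origin.
\item[(b)] If $e$ is a power of $\ell$, then $\beta_w^e$ is not constant on any critical cluster of length $w$.
\item[(c)] $\beta_w$ is constant on every critical cluster of length smaller than $w$.
\end{enumerate}
Property (a) is the formula of Lemma \ref{lemCentering} for constant tuples. Property (b) follows from the same formula and Lemma \ref{lemRoots}, since $B_{j(w)}$ is not constant on these clusters. For (c), a critical cluster $S$ of smaller length has $\nu(S)<j(w)$. Hence $(G_w,B_{j(w)})$ is constant on $S$, and $\beta_w$ is a function of this mapping. Note that (a), (b) and (c) also hold in the cases where we have put $\beta_w=0$.

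\emph{Step 2: adding the functions.} We take
\[\rho_{i+1}=\beta_2^{e_2}+\dots+\beta_d^{e_d},\]
where $e_d,e_{d-1},\dots,e_2$ are powers of $\ell$, all at least $N$, to be chosen in this order. By (a), $\rho_{i+1}\in\m^N$. Suppose that $e_w$ has been chosen and that $1\leq j(w)\leq m$. For $t=(z_1,\dots,z_w)\in T_w$, let
\[\delta_w(t)=\max_{1\leq a\leq w}\big|\beta_w^{e_w}(z_a)-\beta_w^{e_w}(z_1)\big|.\]
By (b), $\delta_w$ vanishes only at the constant tuples $(z,\dots,z)$, where $\mu(z)\geq w$. By (a), for every $v<w$ and every $a$, the function $t\mapsto\beta_v(z_a)$ vanishes at these tuples. The Nullstellensatz on $(T_w,0)$ then gives constants $L$ and $C$ such that $|\beta_v(z_a)|^L\leq C\delta_w(t)$ near the origin. Since $\beta_v(0)=0$, any choice of $e_v>L$ yields
\begin{equation}\label{eqDomination}
|\beta_v^{e_v}(z_a)|\leq\frac{\delta_w(t)}{2d}
\end{equation}
for $t\in T_w$ close to the origin. When the time comes to choose $e_v$, we take it large enough for (\ref{eqDomination}) to hold for all the relevant $w>v$. Finally, we shrink $F$ so that these finitely many inequalities hold throughout.

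Let $S$ be a critical cluster of length $w$, listed by $t\in T_w$, and let $a$ be an index attaining the maximum $\delta_w(t)>0$. In the difference $\rho_{i+1}(z_a)-\rho_{i+1}(z_1)$, the summands with index larger than $w$ cancel, by (c). Those with index smaller than $w$ are controlled by (\ref{eqDomination}). Therefore
\[|\rho_{i+1}(z_a)-\rho_{i+1}(z_1)|\geq\delta_w(t)-(w-2)\frac{\delta_w(t)}{d}>0,\]
and $\rho_{i+1}$ is not constant on $S$.
\end{proof}

\begin{ex}
For the fold $F(x)=x^2$ and $B_1=x$, we have $m=1$ and $d=2$. The construction replaces $x$ by an odd power of $x$, and produces a cusp.
\end{ex}

\begin{ex}[The excess cannot be omitted]
Let $F(u,x)=(u,x^3+ux)$. Its fibres are separated by $B_1=x$, so $m=1$ and $d=3$, and the theorem provides two separating functions of high order. One is not enough. To see this, consider the plane $x_1+x_2+x_3=0$ and the function $u=x_1x_2+x_1x_3+x_2x_3$ on it, so that the three points $(u,x_a)$ lie in one fibre. If $\rho\in\m$ separates the fibres, then $\rho(u,x_1)-\rho(u,x_2)$ vanishes exactly on the line $x_1=x_2$, so it is a unit times $(x_1-x_2)^k$. The three cyclic permutations of this difference add up to zero. Their initial terms give
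\[(x_1-x_2)^k+(x_2-x_3)^k+(x_3-x_1)^k=0.\]
Evaluating at $(1,-1,0)$, we get $k=1$. Hence $\rho\notin\m^2$.
\end{ex}

\section{Projections with short fibres}\label{secProjections}

To apply Theorem \ref{thmExchange} repeatedly, we need to project an injective germ in such a way that the fibres are short. The germs we meet along the way are far from generic. However, they satisfy a dimension estimate which suffices for this purpose, and which is inherited by generic projections.

Throughout this section, $d\geq2$ and $q\geq1$ are fixed, and
\[h=(d+1)n+\binom{d+1}{3}.\]
For an open neighbourhood $U$ of $0\in\C^n$, let $\mathcal H\subseteq\Hilb^{d+1}(\C^n)$ be the open set of subschemes of length $d+1$ supported in $U\setminus\{0\}$. We regard it as a reduced complex space. By Lemma \ref{lemHilbert}, we have $\dim\mathcal H\leq h$.

Given $f\colon U\to\C^p$ and $Z\in\mathcal H$, let $A_Z(f)\subseteq\cO_Z$ be the unital subalgebra generated by the coordinate functions of $f$. It is spanned by the monomials of degree at most $d$ in these functions, and each such monomial defines a holomorphic section of the tautological bundle on $\mathcal H$. Hence
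\[H_r(f)=\{Z\in\mathcal H\mid\dim_\C A_Z(f)\leq r\}\]
is a closed analytic subset of $\mathcal H$. Note that $H_1(f)$ consists of the subschemes contained in a fibre of $f$.

\begin{defn}\label{defGeneral}
The mapping $f$ is \emph{$q$-general} if, for $r=1,\dots,d+1$,
\[\dim H_r(f)\leq h-(d+1-r)(q-d+1).\]
A negative right-hand side means that $H_r(f)$ is empty.
\end{defn}

An embedding is $q$-general, because $H_r(f)$ is empty for $r\leq d$. A $q$-general mapping remains so if we make $U$ smaller or append further coordinate functions, since the sets $H_r$ can only decrease.

\begin{prop}\label{propShortFibres}
Let $F$ be a $q$-general mapping with $F(0)=0$, where $q=n+c$ and
\begin{equation}\label{eqNumerical}
dc>n+\binom{d+1}{3}+d(d-1).
\end{equation}
Then the germ of $F$ at the origin is finite, and has a representative whose clusters have length at most $d$.
\end{prop}
\begin{proof}
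Inequality (\ref{eqNumerical}) is equivalent to $h-d(q-d+1)<0$, so $H_1(F)$ is empty. A scheme which has positive dimension, or length greater than $d$, contains a subscheme of length $d+1$. Hence the part of any fibre of $F$ which lies in $U\setminus\{0\}$ is finite, of length at most $d$. In particular the germ is finite. For a representative with $F^{-1}(0)=\{0\}$, no cluster contains the origin, and the result follows.
\end{proof}

The next lemma is a parameter count, which we carry out in Appendix \ref{secAppendix}.

\begin{lem}[Generic Projection]\label{lemProjection}
Let $f=(f',B)\colon U\to\C^{q'}\times\C^m$ be a $q$-general mapping, with $q'\geq q$ and $f^{-1}(0)=\{0\}$. For every $N\geq1$, there is a polynomial mapping $\psi\colon\C^{q'+m}\to\C^{q'}$, of order at least $N$ at the origin, such that
\[F=f'+\psi\circ f\]
is $q$-general.
\end{lem}

\section{Injective germs of high order}\label{secMain}

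We first give the construction with its parameters left free.

\begin{thm}\label{thmParameters}
Let $n,m,c\geq1$ and $d\geq2$ be integers satisfying \textup{(\ref{eqNumerical})}, and let
\[p\geq n+c+m+(d-2)\Big\lceil\frac nm\Big\rceil.\]
For every $N$, there is an injective germ $(\C^n,0)\to(\C^p,0)$ of order at least $N$.
\end{thm}
\begin{proof}
We may assume that $N\geq2$. Let $q=n+c$. We say that a germ $f$ has \emph{type $s$} if it has an injective and $q$-general representative, it has at least $q+m$ coordinate functions and, up to reordering them,
\[f\equiv(x_1,\dots,x_s,0,\dots,0)\mod\m^N.\]
The linear inclusion $\C^n\hookrightarrow\C^{q+m}$ has type $n$.

Let $f$ have type $s\geq1$, and put $m'=\min(m,s)$. Write $f=(f',B)$, where $B$ consists of the $m'$ coordinate functions congruent to $x_{s-m'+1},\dots,x_s$. Then $f'$ has at least $q$ coordinate functions. Lemma \ref{lemProjection} gives a $q$-general mapping $F=f'+\psi\circ f$, and $F\equiv f'$ modulo $\m^N$. Since $\psi$ has order at least two,
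\[(y,b)\mapsto(y+\psi(y,b),b)\]
is a germ of biholomorphism of the target. It transforms $f$ into $(F,B)$, so the latter germ is injective. By Proposition \ref{propShortFibres}, $F$ is finite and its clusters have length at most $d$. Theorem \ref{thmExchange} now gives an injective germ
\[\tilde f=(F,\rho_1,\dots,\rho_{m'+d-2}),\qquad\rho_i\in\m^N.\]
A small representative of $\tilde f$ is $q$-general, because $F$ is. Hence $\tilde f$ has type $s-m'$, and it has $d-2$ more coordinate functions than $f$.

After $\lceil n/m\rceil$ such steps, we obtain a germ of type $0$, with $q+m+(d-2)\lceil n/m\rceil$ coordinate functions. It is injective and has order at least $N$. For larger $p$, we append zero functions.
\end{proof}

\begin{thm}\label{thmMain}
Let $p\geq n+5n^{2/3}$. For every $N$, there is an injective germ $(\C^n,0)\to(\C^p,0)$ of order at least $N$.
\end{thm}
\begin{proof}
If $n\leq125$, then $p\geq2n$ and Example \ref{exCusps} applies. For $n>125$, let
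\[d=\lceil n^{1/3}\rceil,\qquad m=d^2,\qquad c=\Big\lceil\frac{7d^2}{6}\Big\rceil+d-1.\]
Since $n\leq d^3$ and $\binom{d+1}{3}<d^3/6$, inequality (\ref{eqNumerical}) holds. Moreover $\lceil n/m\rceil\leq d$, so that
\[c+m+(d-2)\Big\lceil\frac nm\Big\rceil\leq\frac{7d^2}{6}+d+d^2+(d-2)d<\frac{19}{6}d^2.\]
As $n^{1/3}>5$, we have $d<\frac65n^{1/3}$, and hence $\frac{19}{6}d^2<5n^{2/3}$. The result follows from Theorem \ref{thmParameters}.
\end{proof}

\begin{cor}\label{corCorank}
For any $n,k\geq1$, there is an injective germ $f\colon(\C^n,0)\to(\C^{n+k},0)$ with
\[\corank f=\min\big(n,\lfloor(k/5)^{3/2}\rfloor\big).\]
In particular, there is no constant $C$ such that $\corank f\leq C(p-n)$ for all injective germs $f\colon(\C^n,0)\to(\C^p,0)$.
\end{cor}
\begin{proof}
Let $r$ be the minimum in the statement. If $r=0$, take a linear embedding. Otherwise $k\geq5r^{2/3}$, so Theorem \ref{thmMain} gives an injective germ $(\C^r,0)\to(\C^{r+k},0)$ with zero differential. Take its product with the identity of $\C^{n-r}$.
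\end{proof}

\begin{ex}[The case of double points only]
For small $n$, other choices of parameters are better. With $d=2$, $m=1$ and $c=\lceil n/2\rceil+2$, the projections have no triple points away from the origin, and each step is free of cost. Theorem \ref{thmParameters} then gives injective germs of arbitrarily high order for all
\[p\geq\frac{3n}{2}+3.\]
For instance, there are such germs $(\C^8,0)\to(\C^{15},0)$, and they already violate (\ref{eqExtendedLe}).
\end{ex}

\begin{rem}
For $p<2n$ and $N\geq2$, none of the germs above is equivalent to a reflection mapping under changes of coordinates in source and target, because of (\ref{eqExtendedLe}). Their double point spaces have dimension at least $2n-p$ (see \cite[Section 4]{BOPT}) and are supported on the diagonal. Hence the germs in Theorem \ref{thmMain} with $p=n+\lceil5n^{2/3}\rceil$ fail to be immersive along a set of dimension at least $n-\lceil5n^{2/3}\rceil$.
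\end{rem}

\begin{rem}
The exponent $2/3$ comes from balancing the terms $n/d$, $d^2/6$, $m$ and $dn/m$ which make up the codimension in Theorem \ref{thmParameters}. We have no upper bound for the corank to set against Corollary \ref{corCorank}. In particular, we do not know whether the corank of injective germs of a fixed codimension $k\geq2$ is bounded.
\end{rem}

\appendix

\section{Proof of the Generic Projection Lemma \ref{lemProjection}}\label{secAppendix}

We begin with the bound on the dimension of the Hilbert scheme used in Section \ref{secProjections}. It is a crude form of the count of structure constants in \cite{Poonen}.

\begin{lem}\label{lemHilbert}
For all $l\geq1$, we have $\dim\Hilb^l(\C^n)\leq ln+\binom l3$.
\end{lem}
\begin{proof}
Let $Q$ be a local $\C$-algebra of dimension $k$. Refining the filtration by powers of the maximal ideal, we find a basis $1,e_1,\dots,e_{k-1}$ such that, for $i\leq j$, the product $e_ie_j$ is a linear combination of $e_{j+1},\dots,e_{k-1}$. The multiplication is then determined by
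\[\sum_{j=1}^{k-1}j(k-1-j)=\binom k3\]
constants. A subscheme of length $l$ of $\C^n$ is given by a product of such algebras, whose dimensions $k_1,\dots,k_u$ add up to $l$, together with $n$ elements generating the product. For fixed $k_1,\dots,k_u$, these data form a locally closed subset of an affine space of dimension
\[ln+\sum_{a=1}^u\binom{k_a}{3}\leq ln+\binom l3.\]
Each of these finitely many varieties has a natural morphism to $\Hilb^l(\C^n)$, and their images cover it.
\end{proof}

\subsection*{Proof of Lemma \ref{lemProjection}}
Let $P$ be the vector space of polynomials on $\C^{q'+m}$ spanned by the monomials of degrees $N,\dots,N+d$, and let $\Psi=P^{q'}$. We show that $F_\psi=f'+\psi\circ f$ is $q$-general for almost every $\psi\in\Psi$. We abbreviate $A_Z=A_Z(f)$ and $\theta=q-d+1$.

First we check that, for every $Z\in\mathcal H$, the linear map
\begin{equation}\label{eqSurjective}
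P\to A_Z,\qquad g\mapsto(g\circ f)|_Z,
\end{equation}
is surjective. Since $f$ does not vanish at any point of $Z$, there is a linear form $\lambda$ such that $\lambda\circ f$ is a unit in $\cO_Z$. Multiplication by $(\lambda\circ f)^N$ is injective on $A_Z$, hence bijective. The polynomials of degree at most $d$ map onto $A_Z$, and therefore so do their products with $\lambda^N$, which belong to $P$.

Now fix $r\in\{1,\dots,d+1\}$. We have to show that
\[\dim H_r(F_\psi)\leq h-(d+1-r)\theta.\]
The set $H_r(f)$ satisfies this bound by hypothesis. So it is enough to bound the intersection of $H_r(F_\psi)$ with each of the locally closed sets
\[\mathcal H_s=H_s(f)\setminus H_{s-1}(f),\qquad r<s\leq d+1.\]
Over the reduced space $\mathcal H_s$, the algebras $A_Z$ form a vector bundle of rank $s$. Let $\Gamma$ be the Grassmann bundle of pairs $(Z,E)$, where $Z\in\mathcal H_s$ and $E\subseteq A_Z$ is a vector subspace of dimension $r$ containing $1$. Its fibres have dimension $(r-1)(s-r)$. Since $r\leq d$ and $f$ is $q$-general,
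\[\dim\Gamma\leq h-(d+1-s)\theta+(d-1)(s-r).\]

Let $I\subseteq\Gamma\times\Psi$ be the analytic set of triples $(Z,E,\psi)$ such that the restrictions to $Z$ of the coordinate functions of $F_\psi$ belong to $E$. These restrictions always belong to $A_Z$. By the surjectivity of (\ref{eqSurjective}), the fibres of $I\to\Gamma$ are affine subspaces of $\Psi$ of codimension $q'(s-r)\geq q(s-r)$. Therefore
\[\dim I-\dim\Psi\leq h-(d+1-s)\theta-(s-r)\theta=h-(d+1-r)\theta.\]
Write $I$ as a countable union of complex manifolds and apply Sard's Theorem to their projections to $\Psi$. For almost every $\psi$, the fibre $I_\psi$ has dimension at most $h-(d+1-r)\theta$, and it is empty if this number is negative.

Finally, if $Z\in H_r(F_\psi)\cap\mathcal H_s$, then $A_Z(F_\psi)$ is a subspace of $A_Z$ which contains $1$ and has dimension at most $r$. It is contained in some $E$ as above, so $Z$ lies in the image of $I_\psi$. This gives the required bound for almost every $\psi$. As there are only finitely many pairs $(r,s)$, the lemma is proved.\qed

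\end{document}
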